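\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\MS}{\mathsf{MS}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\pr}[1]{\mathrm{#1}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\expspace}{\textsc{ExpSpace}}

\title{Universal quantification in automatic structures\\ is as costly as antichains allow}
\author{Claude}
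\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haase and Piórkowski showed that the universal projection of an automatic relation given by an NFA can require doubly exponentially many states, and that its emptiness problem is \expspace-complete. We determine the optimal order of the exponent, over the binary alphabet and for any fixed number of quantifier alternations. Let $\exp_k$ denote $k$-fold exponentiation. Starting from an NFA with $n$ states, $k$ universal projections separated by complementations require $\exp_k(\Theta(2^n/\sqrt n))$ states in the worst case. Deciding emptiness of the result has nondeterministic space complexity $\exp_{k-1}(\Theta(2^n/\sqrt n))$. Both statements are unconditional, and they are new already for $k=1$.

The same method shows that Büchi arithmetic with $k+1$ quantifier blocks is $k$-\expspace-complete, for every $k\ge1$ and every base. This solves a problem left open by Haase and Piórkowski. Hardness holds for a fixed sentence in which only two numerical constants vary.
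\end{abstract}

\section{Introduction}

First-order formulas over an automatic structure~\cite{KN95,BG00} can be evaluated by compiling them into finite automata. An existential quantifier adds no states to a nondeterministic automaton (NFA). A universal quantifier is usually removed by complementing, projecting and complementing again, which turns $n$ states into $2^{O(2^n)}$. Every further alternation adds another exponential.

Haase and Piórkowski~\cite{HP26} proved that two exponentials are needed for a single universal quantifier. Their main theorem says that emptiness of the universal projection is \expspace-complete, even for binary relations. They also give NFA with $O(m)$ states and size $O(m^4)$, over an alphabet that grows with $m$, whose universal projections need $\Omega(2^{2^m})$ states. In terms of the number $n$ of states, this places the blow-up between $2^{2^{cn}}$, for some constant $c>0$, and $2^{O(2^n)}$. For several alternations, Kuske~\cite{Kus09} showed that model checking $\Sigma_{k+1}$-sentences over automatic structures is $k$-\expspace-complete, even for a fixed sentence; see also~\cite[Theorem~3.2]{KKP26}. Completeness results of this kind determine the height of the tower of exponentials, but leave a polynomial uncertainty at its top.

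There is a reason to expect a little less than $2^n$ at the top. After a universal projection, a deterministic automaton needs to remember only the inclusion-minimal sets of states that the original NFA may have reached. These form an antichain, and the logarithm of the number of antichains is of the order of
\[
  \beta(n):=\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n).
\]
Such antichain bounds are known for related operations, namely interiors under the subword order~\cite{KNS16} and winning sets~\cite{MT21}. The lower bounds for interiors in~\cite{KNS16}, for instance, are roughly $2^{2^{n/3}}$ and $2^{2^{n/2}}$, over exponentially large alphabets.

We show that for universal projection the antichain bound is attained, over a two-letter alphabet and by automata with $O(n)$ transitions. One projection costs $2^{\Theta(\beta(n))}$ states, and deciding emptiness takes nondeterministic space $\Theta(\beta(n))$. Each further alternation exponentiates both quantities (Theorem~\ref{thm:main}). The theorem includes $k$-\expspace-completeness, which should be viewed as a restricted form of Kuske's result. The matching bounds are the new part.

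Since $\beta$ roughly doubles with each state, the lower bound has to be proved with only a constant number of auxiliary states. Our automaton is essentially a single chain of $n$ states. It checks that a block of $n$ bits is copied to the next block without losing a~$1$, but it cannot notice that a~$1$ has been gained. We therefore count through the words with exactly $n/2$ ones, using a successor rule that preserves the number of ones. A single test at the end then exposes every faulty copy. Constant weight is a classical protection against one-sided errors~\cite{Fre62}, and a similar final test is used for lossy counter machines~\cite{Sch10}. The successor rule is the cool-lex rule of Ruskey and Williams~\cite{RW09}. On top of this counter we place nested counters in the manner of Stockmeyer~\cite{Sto74} and, as in~\cite{HP26}, corridor tilings. The matching space bound uses Hansel's encoding of monotone Boolean functions~\cite{Han66}.

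Our second result concerns Büchi arithmetic, whose existential fragment is NP-complete~\cite{GHW19}. In~\cite{HP26}, the fragments with three and four quantifier blocks are shown to be hard for \expspace{} and 2-\expspace{}, respectively. These bounds are one exponential below the upper bounds, and the complexity for an arbitrary fixed prefix is posed there as an open problem. We prove that $k+1$ blocks give a $k$-\expspace-complete problem for every $k\ge1$ (Theorem~\ref{thm:buchi}).

\section{Preliminaries}

\subsection{Automata and complexity classes}

Positions in words are numbered from $0$, and $[a,b)=\{a,\dots,b-1\}$. An NFA may have several initial states. Deterministic automata (DFA) are complete. We use the theorem of Büchi, Elgot and Trakhtenbrot that every language of finite words definable in monadic second-order logic (MSO) is regular, and conversely~\cite{Buc60}.

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. The class $k$-\expspace{} consists of the problems decidable in space $\exp_k(q(m))$ for some polynomial $q$, where $m$ is the input length. By Savitch's theorem, nondeterminism does not change this class. Hardness refers to polynomial-time many-one reductions. We note that $\beta(n+1)\le2\beta(n)$ and $\beta(2n)\ge2^n$. Throughout, $k\ge1$ is fixed, and hidden constants may depend on it.

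\subsection{Automatic relations}

The \emph{convolution} of words $w_1,\dots,w_d\in\Sigma^*$ is obtained by padding them on the right with a new symbol $\#$ to the length of the longest, and reading them in parallel as one word over $(\Sigma\cup\{\#\})^d$. As in~\cite{HP26}, a relation $R\subseteq(\Sigma^*)^d$ is \emph{given by} an NFA if the NFA accepts exactly the convolutions of the tuples in $R$. Define
\[
  U_1(R):=\{\bar u \mid (\bar u,v)\in R\text{ for all }v\in\Sigma^*\},
  \qquad
  U_{j+1}(R):=U_1\bigl(\overline{U_j(R)}\bigr),
\]
where the long bar denotes complement. Thus $U_1$ is universal projection. If $R$ has arity $k+1$, then $U_k(R)$ is the language of all $v_0$ with
\begin{equation}\label{eq:prefix}
  \forall v_1\,\neg\,\forall v_2\,\neg\cdots\neg\,\forall v_k\;R(v_0,v_1,\dots,v_k).
\end{equation}
Up to an outer negation, this is the alternating prefix of length $k$ that ends in $\forall$. A prefix ending in $\exists$ needs no separate treatment, as that quantifier adds no states.

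\begin{thm}\label{thm:main}
Fix $k\ge1$, and consider relations $R\subseteq(\{0,1\}^*)^{k+1}$ given by NFA with $n$ states.
\begin{enumerate}
\item[(a)] Whether $U_k(R)\ne\emptyset$ can be decided in nondeterministic space $\exp_{k-1}(O(2^n/\sqrt n))$. It cannot be decided in nondeterministic space $\exp_{k-1}(g(n))$ for any $g(n)=o(2^n/\sqrt n)$.
\item[(b)] This problem is $k$-\expspace-complete.
\item[(c)] Each of the following is $\exp_k(\Theta(2^n/\sqrt n))$ in the worst case: the number of states of a smallest NFA for $U_k(R)$, that of a smallest DFA, and the length of a shortest word of $U_k(R)$ when there is one.
\end{enumerate}
The upper bounds hold over every fixed alphabet. The lower bounds in (a) and (c) hold for NFA with $O(n)$ transitions.
\end{thm}

The lower bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:size}, and the upper bounds in Section~\ref{sec:upper}.

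\subsection{Büchi arithmetic}

For a fixed base $p\ge2$, Büchi arithmetic is the first-order theory of $\langle\N,0,1,+,V_p\rangle$. Here $V_p(x,y)$ says that $y\neq0$ and $x$ is the largest power of $p$ dividing $y$. Atomic formulas are $V_p$-atoms and linear inequalities with integer coefficients written in binary. The $\Sigma_j$-fragment consists of the prenex sentences with at most $j$ quantifier blocks, the first of them existential. The $\Pi_j$-fragment is its dual.

\begin{thm}\label{thm:buchi}
For all $k\ge1$ and $p\ge2$, the $\Sigma_{k+1}$- and $\Pi_{k+1}$-fragments of Büchi arithmetic of base $p$ are $k$-\expspace-complete. Hardness holds for the instances of one fixed sentence in which only two numerical constants vary.
\end{thm}

\section{Emptiness after $k$ projections needs space $\exp_{k-1}(\Omega(2^n/\sqrt n))$}\label{sec:lower}

\subsection{Tiling problems}

A \emph{tiling system} consists of a finite set of tiles, two binary relations $\pr{Hor}$ and $\pr{Ver}$ on it, and four sets of tiles $\pr{Left}$, $\pr{Right}$, $\pr{Top}$ and $\pr{Bot}$. A \emph{tiling} is a non-empty matrix of tiles subject to three conditions. Each tile is $\pr{Hor}$-related to its right neighbour, each tile is $\pr{Ver}$-related to its lower neighbour, and the tiles on the four borders belong to the corresponding sets. Writing the configurations of a linear bounded automaton as rows gives the following well-known fact; see~\cite{LS97}.

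\begin{fact}\label{fact:tiling}
Let $K\subseteq\{0,1\}^+$ be accepted in nondeterministic linear space. There are a tiling system $\cT_K$ and a labelling of its tiles by bits such that $K$ is the set of words labelling the top rows of its tilings.
\end{fact}

\begin{exa}\label{exa:counter}
The \emph{counter} $\cC$ has tiles $(b,c)\in\{0,1\}^2$, a bit and an incoming carry. A right neighbour $(b',c')$ must have $c'=b\wedge c$, and a lower neighbour must have $b'=b\oplus c$. We require $c=1$ on the left border, $b=0$ on the top and $b=1$ on the bottom. A tiling of width $w$ and height $h$ exists if and only if $2^w$ divides $h$. It is then unique, and the bits $b$ in row $i\in[0,h)$ spell $i\bmod 2^w$.
\end{exa}

\subsection{The reduction}

We pass through a small logic, which will serve for Büchi arithmetic as well. A \emph{frame} of \emph{modulus} $N\ge1$ consists of a \emph{length} $L$, which is a positive multiple of $N$, and finitely many named subsets of $[0,L)$, called \emph{tracks}. Variables range over $[0,L)$. The \emph{local atoms} are
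\[
  s=t,\quad s<t,\quad t=s+1,\quad \pr{first}(t),\quad \pr{last}(t),\quad X(t),\quad s\sim_X t,
\]
where $X$ is a track and $s\sim_X t$ says that $X$ has no element $r$ with $\min(s,t)<r\le\max(s,t)$. A \emph{local formula} is a Boolean combination of local atoms. There is one further atom $s\equiv t$, which denotes congruence modulo $N$.

We define classes of formulas up to logical equivalence.
\begin{itemize}
\item $\fS_1$ is the closure under $\vee$ and $\exists$ of the formulas $\lambda$, $\lambda\wedge s\equiv t$ and $\lambda\wedge s\not\equiv t$, with $\lambda$ local.
\item $\fP_j$ consists of the negations of the formulas in $\fS_j$.
\item $\fS_{j+1}$ is the closure of $\fS_j\cup\fP_j$ under $\wedge$, $\vee$ and $\exists$.
\end{itemize}
Note that $\fS_1$ does not allow a conjunction of two congruences. This restriction is what lets one chain of $n$ states suffice. Given $N$, put
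\[
  N_1:=N,\qquad N_{j+1}:=N_j2^{N_j},\qquad\text{so that } N_{j+1}\ge\exp_j(N).
\]
For a binary word $y$, let $I(y)$ be the set of positions of its ones. The lower bounds rest on two lemmas. The first is proved in Section~\ref{sec:frames}, and the second in Sections~\ref{sec:count} and~\ref{sec:automaton}.

\begin{lem}\label{lem:frames}
\begin{enumerate}
\item[(a)] There is a sentence $\varphi\in\fP_k$ that has a model of every modulus $N$, and all of whose models of modulus $N$ have length divisible by $N_{k+1}$.
\item[(b)] For every $K$ as in Fact~\ref{fact:tiling}, there is a sentence $\varphi_K\in\fP_k$ with a track $W$ such that, for every $N$, the values of $W$ in the models of modulus $N$ are exactly the sets $I(y)$ with $y\in K$ and $|y|=N_k$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:automata}
For every sentence $\varphi\in\fP_k$ there is a constant $c$ with the following property. For each even $n\ge2$, one can construct in time polynomial in $n$ an NFA with $n+c$ states and $O(n)$ transitions, giving a relation $R_n\subseteq(\{0,1\}^*)^{k+1}$, such that:
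\begin{enumerate}
\item[(a)] Every word of $U_k(R_n)$ encodes a model of $\varphi$ of modulus $\beta(n)$ and is at least as long as that model. Every model of this modulus is encoded by some word of $U_k(R_n)$.
\item[(b)] Given a track $W$ and a set $I\subseteq[0,r)$, one can construct in time polynomial in $n$ and $r$ a DFA that accepts a word of $U_k(R_n)$ if and only if $W=I$ in the model it encodes.
\end{enumerate}
\end{lem}

We first derive the complexity lower bounds from these lemmas.

\begin{cor}\label{cor:hard}
For every $K_0\subseteq\{0,1\}^*$ in $k$-\expspace, there are a sentence $\varphi\in\fP_k$ and a polynomial $q$ such that, for all words $x$ and all $N\ge2^{q(|x|)}$, we have $x\in K_0$ if and only if $\varphi$ has a model of modulus $N$ with $W=I(x1)$.
\end{cor}

\begin{proof}
Let $M$ decide $K_0$ in space $\exp_k(q(|x|))$, where $q(|x|)>|x|$. The language $K$ of all words $x10^j$ such that $M$ accepts $x$ within $|x|+1+j$ cells is decidable in linear space. Since $N_k\ge\exp_k(q(|x|))$, we can take $\varphi=\varphi_K$.
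\end{proof}

\begin{prop}\label{prop:hard}
Deciding $U_k(R)\neq\emptyset$ is $k$-\expspace-hard over the alphabet $\{0,1\}$.
\end{prop}

\begin{proof}
Given $x$, apply Lemma~\ref{lem:automata} to the sentence of Corollary~\ref{cor:hard} with $n=2q(|x|)$. Let $G$ be the language of the DFA that tests $W=I(x1)$. Then $x\in K_0$ if and only if $U_k(R_n)\cap G\ne\emptyset$. If $k$ is odd, remove from $R_n$ all tuples with $v_0\notin G$. If $k$ is even, add all these tuples. Since~\eqref{eq:prefix} contains $k-1$ negations, the resulting relation $R$ satisfies $U_k(R)=U_k(R_n)\cap G$. An NFA for $R$ is obtained in polynomial time by a product or a union.
\end{proof}

\begin{prop}\label{prop:space}
If $g(n)=o(\beta(n))$, then $U_k(R)\neq\emptyset$ cannot be decided in nondeterministic space $\exp_{k-1}(g(n))$, even for NFA over $\{0,1\}$ with $n$ states and $O(n)$ transitions.
\end{prop}

\begin{proof}
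For even $n\ge2$, let $s(n)$ be the value of $N_k$ for $N=\beta(n)$. The function $s$ is strictly increasing and computable in space $O(s(n))$. Let $M_1,M_2,\dots$ be a standard enumeration of the nondeterministic machines with a read-only input tape and a binary work tape. Write $e(n)$ for the exponent of $2$ in $n$. Let $\Delta$ be the set of even $n\ge2$ such that $M_{e(n)}$ has no accepting computation on $1^n$ that uses at most $s(n)$ work cells.

Each index $e\geq1$ equals $e(n)$ for infinitely many $n$. Hence no nondeterministic machine accepts $\Delta$, written in unary, in space $o(s(n))$. On the other hand, $\Delta$ is accepted in nondeterministic space $O(s(n))$ by the Immerman--Szelepcsényi theorem~\cite{Imm88,Sze88}. Therefore $K:=\{0^{s(n)}\mid n\in\Delta\}$ is accepted in nondeterministic linear space.

Apply Lemma~\ref{lem:automata} to $\varphi_K$. Then $n\in\Delta$ if and only if $U_k(R_n)\neq\emptyset$. An algorithm as in the statement would thus accept $\Delta$ in space
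\[
  n^{O(1)}+O\bigl(\exp_{k-1}(g(n+c))\bigr).
\]
This is $o(s(n))$, because $g(n+c)=o(\beta(n))$ and $s(n)\ge\exp_{k-1}(\beta(n))$. We have reached a contradiction.
\end{proof}

\subsection{Encoding tilings in frames}\label{sec:frames}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
We use $k$ levels of tracks. Level $j$ holds a tiling of width $N_j$, written row after row. It has one track for each tile, and a track $M_j$ that marks the first position of each row. The levels below $k$ hold the counter $\cC$. For these levels, let $B_j(t)$ be the local formula saying that the tile at $t$ has $b=1$. We write $\sim_j$ for $\sim_{M_j}$.

Define $E_1(s,t):=(s\equiv t)$ and
\[
  E_{j+1}(s,t):=E_j(s,t)\wedge\forall s'\,\forall t'\,
  \bigl(s'\sim_j s\wedge t'\sim_j t\wedge E_j(s',t')\to(B_j(s')\leftrightarrow B_j(t'))\bigr).
\]
Each class $\fS_j$ is closed under conjunction with local formulas. Consequently,
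\begin{equation}\label{eq:implication}
  \forall\bar s\,(\lambda\wedge\alpha\to\lambda')\in\fP_j
  \qquad\text{whenever $\alpha\in\fS_j$ and $\lambda,\lambda'$ are local.}
\end{equation}
By induction, both $E_j$ and $\neg E_j$ belong to $\fS_j$.

Let $\pr{Mark}_j$ be $\forall s\,\forall t\,\bigl(\pr{first}(s)\to(M_j(t)\leftrightarrow E_j(s,t))\bigr)$. For a tiling system $\cT$, let $\pr{Tile}_j(\cT)$ say that each position carries exactly one tile on level $j$, and that the following hold for all values of the variables:
\begin{align*}
  t=s+1\wedge\neg M_j(t)&\to\pr{Hor}(s,t), &
  M_j(t)&\to\pr{Left}(t),\\
  \pr{last}(s)\vee(t=s+1\wedge M_j(t))&\to\pr{Right}(s), &
  \pr{first}(s)\wedge s\sim_j t&\to\pr{Top}(t),\\
  \pr{last}(s)\wedge s\sim_j t&\to\pr{Bot}(t),
\end{align*}
\[
  s\sim_j r\wedge r'=r+1\wedge M_j(r')\wedge r'\sim_j t\wedge E_j(s,t)\to\pr{Ver}(s,t).
\]
The right-hand sides are local formulas about the tiles at the indicated positions. By~\eqref{eq:implication} and closure of $\fP_j$ under conjunction, $\pr{Mark}_j$ and $\pr{Tile}_j(\cT)$ are in $\fP_j\subseteq\fP_k$.

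Consider the statement
\begin{quote}
$(*_j)$\quad $N_j$ divides $L$, and $E_j$ defines congruence modulo $N_j$.
\end{quote}
It holds for $j=1$. Assume $(*_j)$. Then $\pr{Mark}_j$ says that $M_j$ is the set of multiples of $N_j$. Given this, $\sim_j$ relates the positions in a common row, and the premise of the last implication says that $t=s+N_j$. So $\pr{Tile}_j(\cT)$ says that level $j$ holds a $\cT$-tiling of width $N_j$.

By Example~\ref{exa:counter}, the tracks of level $j$ can be chosen to satisfy $\pr{Mark}_j\wedge\pr{Tile}_j(\cC)$ if and only if $N_{j+1}$ divides $L$. When they do, $E_{j+1}(s,t)$ says that $s$ and $t$ lie in the same column, and that their row numbers agree modulo $2^{N_j}$. This gives $(*_{j+1})$.

For (a), take $\varphi:=\bigwedge_{j\le k}(\pr{Mark}_j\wedge\pr{Tile}_j(\cC))$. For (b), replace $\cC$ by $\cT_K$ on level $k$. Add the universally quantified local condition that $W(t)$ holds exactly when $t$ is in the first row of level $k$ and its tile is labelled~$1$. Every $\cT_K$-tiling of width $N_k$ has a number of cells divisible by $N_1,\dots,N_k$, so it extends to a model. Fact~\ref{fact:tiling} completes the proof.
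\end{proof}

\subsection{Counting to $\beta(n)$ with a one-sided shift}\label{sec:count}

We now work in MSO over a finite linear order $[0,\Lambda)$ with $\Lambda\ge1$, treating first-order variables as singleton sets. For an even parameter $n\geq2$, we add the atom
\[
  \Sh(Z,Y)\ :\Longleftrightarrow\ f(Z)\subseteq Y,
  \qquad\text{where } f(t):=\min(t+n,\Lambda-1).
\]
This atom is the only place where $n$ enters. By an \emph{MSO formula} we always mean one without $\Sh$. Define three families of classes, up to equivalence for all $n$ and $\Lambda$:
\begin{itemize}
\item $\MS_1$ consists of the formulas $\exists Y\exists Z\,(\Sh(Z,Y)\wedge\psi)$ with $\psi$ an MSO formula;
\item $\MP_j$ consists of the negations of the formulas in $\MS_j$;
\item $\MS_{j+1}$ consists of the formulas $\exists\bar X\,\chi$ with $\chi\in\MP_j$.
\end{itemize}
So these formulas contain a single occurrence of $\Sh$. The next lemma shows that this is enough.

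\begin{lem}\label{lem:closure}
For every $j\ge1$:
\begin{enumerate}
\item[(i)] $\MS_j$ contains all MSO formulas and is closed under $\exists$, $\vee$, and conjunction with MSO formulas;
\item[(ii)] $\MS_{j+1}$ is closed under $\wedge$ and contains $\MS_j\cup\MP_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j=1$, part (i) holds because $\Sh(\emptyset,\emptyset)$ is true, further existential quantifiers can be moved into $\psi$, and two disjuncts can share $Y$ and $Z$.

Assume (i) for $j$. Then $\MP_j$ contains the MSO formulas and is closed under $\wedge$ and under disjunction with MSO formulas. Hence $\MS_{j+1}$ contains the MSO formulas and is closed under $\exists$ and $\wedge$. It is closed under $\vee$, since for a fresh variable $X$ the formula $\chi\vee\chi'$ is equivalent to $\exists X\,((X=\emptyset\vee\chi)\wedge(X\ne\emptyset\vee\chi'))$.

It remains to prove the inclusions, of which $\MP_j\subseteq\MS_{j+1}$ is trivial. The formula $\Sh(\{s\},\{t\})$ says $t=f(s)$. Thus $\Sh(Z,Y)$ is equivalent to
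\[
  \neg\exists s\,\exists t\,\bigl(\Sh(\{s\},\{t\})\wedge s\in Z\wedge t\notin Y\bigr),
\]
which is in $\MP_1$. This gives $\MS_1\subseteq\MS_2$. By definition, $\MS_j\subseteq\MS_{j+1}$ implies $\MS_{j+1}\subseteq\MS_{j+2}$.
\end{proof}

\paragraph{Blocks.}
We impose three conditions on two set variables $C$ and $D$. The first, $\pr{Clock}$, says that $0\in C$ and that, whenever $s\in C$ and $t=f(s)$, we have $t\in C$ and no element of $C$ lies strictly between $s$ and $t$. It is in $\MP_1$. It holds exactly when $C$ consists of $\Lambda-1$ and the multiples of $n$.

Assume $\pr{Clock}$. The \emph{blocks} are the intervals $[in,(i+1)n)$ with $(i+1)n<\Lambda-1$. They are MSO-definable from $C$, and we number them $0,\dots,J-1$. In formulas, a block is represented by its first position. For sets $Y$ and $Z$, let $y_i,z_i\in\{0,1\}^n$ be their characteristic words on block $i$. For $i+1<J$ we have:
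\begin{align}
  &\text{if $\Sh(Z,Y)$, then $y_{i+1}\ge z_i$ in every coordinate;}\label{eq:gain}\\
  &\text{if $Y=f(Z)$, then $\Sh(Z,Y)$ and $y_{i+1}=z_i$.}\label{eq:exact}
\end{align}

The second condition, $\pr{Cells}$, is the MSO formula saying that $D=\{0,n,\dots,(L-1)n\}$ for some $1\le L\le J$. The elements of $D$ will be the positions of a frame.

The third condition provides spare blocks after $D$. Reading blocks as binary numbers, let
\[
  \pr{Room}:=\neg\exists Y\exists Z\,\bigl(\Sh(Z,Y)\wedge\text{``$z_i>y_i$ for all $i\in[L,J)$''}\bigr)\ \in\MP_1 .
\]

\begin{lem}\label{lem:room}
Under $\pr{Clock}$ and $\pr{Cells}$, the formula $\pr{Room}$ holds if and only if $J\ge L+2^n$.
\end{lem}

\begin{proof}
If $Y$ and $Z$ as in the formula exist, then~\eqref{eq:gain} gives $0<z_L<z_{L+1}<\dots<z_{J-1}<2^n$, so $J-L<2^n$. Conversely, if $J-L<2^n$, take $z_i=\max(0,i-L+1)$ and $Y=f(Z)$, and use~\eqref{eq:exact}.
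\end{proof}

\paragraph{The counter.}
For a non-empty binary word $y$, take its shortest prefix that ends in $010$ or $011$, or all of $y$ if there is none. Move the last letter of this prefix to the front, and call the resulting word $\sigma(y)$. For example, $\sigma$ has the cycle
\[
  0101\mapsto0011\mapsto1001\mapsto1100\mapsto0110\mapsto1010\mapsto0101 .
\]

\begin{fact}[Ruskey and Williams~\cite{RW09}]\label{fact:coollex}
For all $s,t\ge1$, the map $\sigma$ permutes the words with $s$ zeros and $t$ ones in a single cycle.
\end{fact}

Clearly $\sigma$ preserves the \emph{weight} of a word, that is, its number of ones. A fixed finite automaton can check $z=\sigma(y)$ while reading $y$ and $z$ in parallel. It remembers the first letter of $z$ and the last three letters of $y$. Up to the end of the prefix it compares $z$ with $y$ delayed by one step, then it checks the moved letter, and afterwards it checks equality. So ``$z_i=\sigma(y_i)$'' is an MSO formula. With $w:=(01)^{n/2}$, the same is true of ``$z_i=w$'' and ``$y_i=w$''.

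\begin{lem}\label{lem:congruence}
There are two formulas in $\MS_1$ which, under $\pr{Clock}$, $\pr{Cells}$ and $\pr{Room}$, express for blocks $a,b\le L$ that $a\equiv b\pmod{\beta(n)}$ and that $a\not\equiv b\pmod{\beta(n)}$, respectively.
\end{lem}

\begin{proof}
As $\MS_1$ is closed under disjunction, we may assume $a\le b$. Let $\pr{Run}$ be the MSO formula saying that there is a block $e>b$ with
\[
  z_a=w,\qquad z_i=\sigma(y_i)\ \text{ for } a<i<e,\qquad y_e=w.
\]
The two formulas are
\[
  \exists Y\exists Z\,(\Sh(Z,Y)\wedge\pr{Run}\wedge z_b=w)
  \qquad\text{and}\qquad
  \exists Y\exists Z\,(\Sh(Z,Y)\wedge\pr{Run}\wedge z_b\ne w).
\]

Suppose that $\Sh(Z,Y)$ and $\pr{Run}$ hold. Writing $\|\cdot\|$ for weight, \eqref{eq:gain} yields
\[
  n/2=\|z_a\|\le\|y_{a+1}\|=\|z_{a+1}\|\le\dots\le\|y_e\|=n/2 .
\]
All these weights are therefore equal, and~\eqref{eq:gain} forces $y_{i+1}=z_i$ for $a\le i<e$. Hence $z_b=\sigma^{b-a}(w)$. By Fact~\ref{fact:coollex}, this equals $w$ if and only if $\beta(n)$ divides $b-a$.

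It remains to see that such $Y$ and $Z$ always exist. Choose $e$ with $b<e\le b+\beta(n)$ and $e-1\equiv a\pmod{\beta(n)}$. Since $\beta(n)<2^n$, Lemma~\ref{lem:room} gives $e<J$. Put $z_i=\sigma^{i-a}(w)$ for $a\le i<e$, leave $Z$ empty elsewhere, and let $Y=f(Z)$. By~\eqref{eq:exact}, both $\Sh(Z,Y)$ and $\pr{Run}$ hold.
\end{proof}

\paragraph{Translating frames.}
Let $\varphi\in\fP_k$ be a sentence. Represent position $t$ of a frame by $tn\in D$, and tracks by subsets of $D$. Local formulas become MSO formulas. Congruences and their negations become the formulas of Lemma~\ref{lem:congruence}. By Lemma~\ref{lem:closure} and induction on $j$, relativising the quantifiers to $D$ then translates $\fS_j$ into $\MS_j$ and $\fP_j$ into $\MP_j$. Let $\varphi^*$ be the translation of $\varphi$, and put
\begin{equation}\label{eq:Phi}
  \Phi:=\pr{Clock}\wedge\pr{Cells}\wedge\pr{Room}\wedge\neg\bigl(0\not\equiv L\bigr)\wedge\text{``all tracks are subsets of $D$''}\wedge\varphi^* .
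\end{equation}
Here $0\not\equiv L$ is the second formula of Lemma~\ref{lem:congruence}, applied to blocks $0$ and $L$. By Lemma~\ref{lem:closure}, $\Phi\in\MP_k$, and $\Phi$ does not depend on $n$. Every model of $\Phi$ represents a model of $\varphi$ of modulus $\beta(n)$ and length $L\le\Lambda$. Conversely, every model of $\varphi$ of this modulus is so represented once $\Lambda$ is large enough.

\subsection{Construction of the automaton}\label{sec:automaton}

\begin{proof}[Proof of Lemma~\ref{lem:automata}]
By the definition of $\MP_k$, the formula~\eqref{eq:Phi} can be written as
\[
  \Phi(\bar X_0)=\forall\bar X_1\,\neg\,\forall\bar X_2\,\neg\cdots\neg\,\forall Y,Z\;\neg\bigl(\Sh(Z,Y)\wedge\psi\bigr),
\]
with $k$ groups of universal quantifiers, the last being $Y,Z$, and an MSO formula $\psi$. We encode $\bar X_j$ by the word $v_j$ for $j<k$, and the pair $Y,Z$ by $v_k$.

\smallskip\noindent\textsc{Encoding.}
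Fix $\ell\ge4$ that bounds the lengths of the tuples $\bar X_j$. A binary word of length $\ell\Lambda$ is cut into $\Lambda$ \emph{segments} of length $\ell$. For $j<k$, the $i$th set of $\bar X_j$ contains $t$ if segment $t$ of $v_j$ has a $1$ at offset $i$. Every tuple of sets has such an encoding.

In $v_k$, each segment is to contain exactly one $0$. We let
\begin{itemize}
\item $t\in Z$ if the $0$ of segment $t$ has offset at least $2$;
\item $t\in Y$ if the maximal run of ones following this $0$ in $v_k$ has odd length.
\end{itemize}
Every pair $Y,Z$ has such an encoding. Indeed, choose the offsets in $\{0,1,2,3\}$, from the last segment to the first. The set $Z$ decides between $\{0,1\}$ and $\{2,3\}$, and $Y$ then decides the parity.

Call $v_0$ \emph{well formed} if its length is a positive multiple of $\ell$. For $j\ge1$, call $v_j$ well formed if $|v_j|=|v_0|$ and, in the case $j=k$, each segment has exactly one $0$.

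\smallskip\noindent\textsc{The part independent of $n$.}
Define a relation $R'$ as follows. A tuple of well-formed words is in $R'$ if it falsifies $\psi$. Any other tuple is in $R'$ if $k-j$ is even, where $j$ is the least index such that $v_j$ is not well formed. This relation is given by a fixed NFA.

\smallskip\noindent\textsc{The chain.}
We build an NFA $\cB_n$ that reads only letters without $\#$ and looks only at the component $v_k$. It contains two fixed subautomata. From the state $\mathit{even}$ it accepts $(11)^*(\varepsilon+0(0+1)^*)$, and from the state $\mathit{end}$ it accepts $(11)^*$. Its other states are $o_0,\dots,o_{\ell-1}$ and $q_0,\dots,q_{n-1}$. None of these is final, and $o_0$ is initial. With the convention $q_n:=\mathit{even}$, the remaining transitions are
\begin{align*}
  &o_i\xrightarrow{0,1}o_{(i+1)\bmod\ell} &&\text{for } 0\le i<\ell,\\
  &o_i\xrightarrow{0}q_0,\quad o_i\xrightarrow{0}\mathit{end} &&\text{for } 2\le i<\ell,\\
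  &q_i\xrightarrow{1}q_i,\quad q_i\xrightarrow{0}q_{i+1},\quad q_i\xrightarrow{0}\mathit{end} &&\text{for } 0\le i<n.
\end{align*}
On a well-formed tuple, an accepting run leaves the states $o_i$ at the $0$ of some segment $t\in Z$. It can enter $\mathit{even}$ at the $0$ of segment $t+n$, and it can enter $\mathit{end}$ at the $0$ of any of the segments $t,\dots,t+n$, as far as these exist. The first choice succeeds if and only if $t+n\le\Lambda-1$ and $t+n\notin Y$. The second can succeed if and only if $\Lambda-1\le t+n$ and $\Lambda-1\notin Y$. So $\cB_n$ accepts exactly when $f(t)\notin Y$ for some $t\in Z$, that is, when $\Sh(Z,Y)$ fails.

Let $R_n$ be the union of $R'$ and the relation given by $\cB_n$. The disjoint union of the two automata gives $R_n$. It has $n+c$ states for a constant $c$, and $O(n)$ transitions.

\smallskip\noindent\textsc{Correctness.}
If $v_0,\dots,v_{k-1}$ are well formed, then every ill-formed $v_k$ yields a tuple of $R'$. So $\forall v_k\,R_n$ holds if and only if $\forall Y,Z\;\neg(\Sh(Z,Y)\wedge\psi)$ does.

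Now let $j<k$ be least such that $v_j$ is ill formed. Whatever $v_{j+1},\dots,v_{k-1}$ are, $\forall v_k\,R_n$ holds if and only if $k-j$ is even. For even $k-j$ this is clear. For odd $k-j$, take $|v_k|\ne|v_0|$, which $\cB_n$ rejects.

If $j\ge1$, the subformula of~\eqref{eq:prefix} following $\forall v_j$ has $k-j$ negations and is therefore true. Ill-formed words thus have no effect on the quantifier $\forall v_j$. If $j=0$, the whole of~\eqref{eq:prefix} has $k-1$ negations and is false.

Hence $U_k(R_n)$ is the set of encodings of the models of $\Phi$, which proves (a). For (b), the DFA checks that the set variable $W$ equals $\{tn\mid t\in I\}$. This takes $O(nr+1)$ states.
\end{proof}

\section{NFA of size $\exp_k(\Omega(2^n/\sqrt n))$ after $k$ projections}\label{sec:size}

\begin{prop}\label{prop:size}
For every sufficiently large $n$, some relation $R\subseteq(\{0,1\}^*)^{k+1}$ is given by an NFA with $n$ states and $O(n)$ transitions such that $U_k(R)$ is non-empty, and all its words have length $\exp_k(\Omega(\beta(n)))$. Every NFA for $U_k(R)$ has at least that many states.
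\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:automata} to the sentence of Lemma~\ref{lem:frames}(a), with the even parameter $n'\in\{n-c-1,n-c\}$. Add an isolated state if necessary. The language $U_k(R_{n'})$ is non-empty, and its words have length at least $\exp_k(\beta(n'))$. Moreover, $\beta(n')\ge2^{-c-1}\beta(n)$. Finally, an NFA with $m$ states and a non-empty language accepts a word of length less than $m$.
\end{proof}

\section{Emptiness after $k$ projections is decidable in space $\exp_{k-1}(O(2^n/\sqrt n))$}\label{sec:upper}

Listing the members of an antichain can take about $n\beta(n)$ bits, and its characteristic vector takes $2^n$ bits. Both are too much for $k=1$. We use Hansel's encoding~\cite{Han66} instead, with the chain decomposition as described by Greene and Kleitman~\cite{GK76}. We include a proof because we need to bound the space used for decoding.

\begin{lem}\label{lem:hansel}
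An upward-closed family $\cF$ of subsets of $[0,n)$ can be encoded by $\beta(n)$ ternary digits. Membership in $\cF$ can be decided from the code in space polynomial in $n$. Each digit of the code can be computed in polynomial space from membership queries.
\end{lem}

\begin{proof}
View sets as binary words. Repeatedly match and delete a factor $10$. The letters that remain, called \emph{free}, form a word in $0^*1^*$. The words with a given matching form a chain $S_0\subset\dots\subset S_r$, where the free letters of $S_i$ spell $0^{r-i}1^i$. Its weights range from $(n-r)/2$ to $(n+r)/2$, so it has exactly one word of weight $\lfloor n/2\rfloor$. There are thus $\beta(n)$ chains, which we order lexicographically by these words. For each chain, let $\theta$ be least with $S_\theta\in\cF$, or $r+1$ if there is no such index. The code lists the values $\theta\bmod3$.

For $0<i<r$, let $T_i$ be obtained by writing $0^{r-i-1}\,1\,0\,1^{i-1}$ in the free positions. Then $S_{i-1}\subset T_i\subset S_{i+1}$, and $T_i$ has only $r-2$ free letters. Let $j$ be the least index with $T_j\in\cF$, or $r$ if there is none. Upward closure gives $\theta\le j+1$. If $j\ge2$, then $T_{j-1}\notin\cF$, so $S_{j-2}\notin\cF$. In all cases $j-1\le\theta\le j+1$.

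Hence $\theta$ is determined by $\theta\bmod3$ and by membership queries on shorter chains. This recursion has depth at most $n/2+1$, and each level uses polynomial space.
\end{proof}

\begin{prop}\label{prop:upper}
Fix an alphabet $\Sigma$. If $R\subseteq(\Sigma^*)^{k+1}$ is given by an NFA with $n$ states, then $U_k(R)$ has a DFA with $\exp_k(O(\beta(n)))$ states. Its non-emptiness can be decided in nondeterministic space $\exp_{k-1}(O(\beta(n)))$.
\end{prop}

\begin{proof}
Call an automaton \emph{correct} for a relation if it gives the right answer on all convolutions of tuples of words. Its behaviour on other inputs is irrelevant. Let $\cA$ be correct for a relation $R$ of arity $d+1$, with transition function $\delta$, initial states $I$ and final states $F$. We build a DFA that is correct for $U_1(R)$.

Its states are pairs $(\cF,\cG)$ of families of sets of states of $\cA$. After reading $u$, the family $\cF$ contains the sets reached by $\cA$ when the last component is a word of length $|u|$. The family $\cG$ contains those reached when it is a shorter word, padded with $\#$. The initial state is $(\{I\},\emptyset)$, and the letter $a$ leads to
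\[
  \cF'=\{\delta(S,(a,b))\mid S\in\cF,\ b\in\Sigma\},\qquad
  \cG'=\{\delta(S,(a,\#))\mid S\in\cF\cup\cG\}.
\]
A pair is final if two conditions hold. Every set in $\cG$ meets $F$, and from every set in $\cF$ the automaton $\cA$ accepts all words over $\{\#\}^d\times\Sigma$. The second condition accounts for last components of length at least $|u|$.

Transitions and acceptance are monotone in $S$. We may therefore close both families upwards, initially and after every step. By Lemma~\ref{lem:hansel}, the DFA then has at most $9^{\beta(n)}$ states, each stored in $O(\beta(n))$ bits. A set $T$ belongs to the upward closure of $\cF'$ if and only if $\delta(S,(a,b))\subseteq T$ for some $S\in\cF$ and $b\in\Sigma$, and similarly for $\cG'$. So the next code can be computed from the current one with polynomial additional space. The same holds for finality, since NFA universality is in \textsc{PSpace}. Guessing a word letter by letter proves the case $k=1$.

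If $\cA$ is a DFA with $m$ states, the construction without upward closure involves only singletons and has at most $4^m$ states. Swapping final and non-final states makes a DFA correct for the complement. So $U_j(R)$ has a correct DFA with $m_j$ states, where $m_1=9^{\beta(n)}$ and $m_{j+1}=4^{m_j}$. This gives $m_k=\exp_k(O(\beta(n)))$. For $k\ge2$, we construct the DFA for $U_{k-1}(R)$ explicitly and explore the last one on the fly. This takes space $m_{k-1}^{O(1)}=\exp_{k-1}(O(\beta(n)))$.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:hard}, \ref{prop:space}, \ref{prop:size} and~\ref{prop:upper}.

\section{Tight bounds for fragments of Büchi arithmetic}\label{sec:buchi}

We now prove Theorem~\ref{thm:buchi}. Since $k$-\expspace{} is closed under complement, it suffices to treat $\Sigma_{k+1}$.

\subsection{The lower bound}

We interpret frames in Büchi arithmetic. As in~\cite{HP26}, position $t$ is represented by $p^t$. The length $L$ is represented by $F=p^L$. A track is represented by a number $X$, and it contains $t<L$ if the $t$th base-$p$ digit of $X$ is non-zero. For the modulus we take the multiplicative order $N$ of $p$ modulo a constant $m$ coprime to $p$. Large multiplicative orders were used in~\cite{GHW19} to force long solutions of existential formulas. Here they supply the innermost counter at no cost in alternations.

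If $x$ is a power of $p$, then $r=X\bmod x$ is expressed by the existential formula
\[
  r<x\wedge\exists h\,\exists y\,\bigl(X=h+r\wedge(h=0\vee(V_p(y,h)\wedge y\ge x))\bigr).
\]
For the constant $m$, the relation $r=x\bmod m$ is expressed by $r<m\wedge\exists h\,(x=mh+r)$. These remainders exist and are unique. So every quantifier-free condition on them is existential, and so is its negation. With $x=p^s$ and $y=p^t$, the atoms translate as follows:
\[
\begin{array}{l@{\quad\text{becomes}\quad}l}
  s=t,\ \ s<t,\ \ t=s+1 & x=y,\ \ x<y,\ \ y=px,\\
  \pr{first}(s),\ \ \pr{last}(s) & x=1,\ \ px=F,\\
  X(s) & X\bmod px\ne X\bmod x,\\
  s\sim_X t & X\bmod px=X\bmod py,\\
  s\equiv t & x\bmod m=y\bmod m.
\end{array}
\]
Quantifiers over positions are relativised to the quantifier-free condition $V_p(x,x)\wedge x<F$. All atoms and their negations become existential. Hence $\fS_j$ translates into $\Sigma_j$-formulas and $\fP_j$ into $\Pi_j$-formulas.

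Let $K_0$ be $k$-\expspace-complete, and take $\varphi$ and $q$ from Corollary~\ref{cor:hard}. Let $\varphi^\dagger$ be the translation of $\varphi$, and let $\bar X$ list its tracks, including $W$. Consider
\[
  \Psi(m,\gamma):=\exists F\,\exists\bar X\,\bigl(V_p(F,F)\wedge F>1\wedge F\bmod m=1\wedge W=\gamma\wedge\gamma<F\wedge\varphi^\dagger\bigr).
\]
In prenex form, this is a $\Sigma_{k+1}$-sentence that is fixed apart from the constants $m$ and $\gamma$. It is true if and only if $\varphi$ has a model of modulus $N$ in which $W$ is the set of positions of the non-zero digits of $\gamma$.

Given an input word $u$, put $n=q(|u|)+9$ and
\[
  m:=\prod_{i=1}^n(p^i-1),\qquad \gamma:=\sum_{t\in I(u1)}p^t .
\]
Both numbers are computable in polynomial time, and $m$ is coprime to $p$. For each $i\le n$, the number $p^i-1$ divides $p^N-1$, so $i$ divides $N$. By Nair's inequality $\operatorname{lcm}(1,\dots,n)\ge2^n$ for $n\ge9$~\cite{Nai82}, we get $N\ge2^{q(|u|)}$. Corollary~\ref{cor:hard} now shows that $u\in K_0$ if and only if $\Psi(m,\gamma)$ is true.

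\subsection{The upper bound}

This is the standard automata-theoretic bound. Consider a $\Sigma_{k+1}$-sentence of size $n$, and read tuples of numbers with the least significant digit first. Each linear inequality has a DFA with $2^{O(n)}$ states~\cite{WB00}, and $V_p$ has a fixed one. The matrix therefore has a DFA with $\exp_1(n^{O(1)})$ states, over an alphabet of at most $p^n$ letters.

To eliminate an existential block, we project, make final every state from which a string of zero digits is accepted, and determinise. For a universal block we also complement before and after, which is free for a DFA. After the innermost $k-1$ blocks, the DFA has $\exp_k(n^{O(1)})$ states and can be stored. We explore the subset construction for the next block on the fly, guessing the digits of the outermost variables. This takes nondeterministic space $\exp_k(n^{O(1)})$, and completes the proof of Theorem~\ref{thm:buchi}.

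\section{Conclusion}

For every fixed number of alternations, the number of states and the nondeterministic space needed to eliminate quantifiers from an $n$-state NFA are towers with $\Theta(2^n/\sqrt n)$ at the top. Thus discarding non-minimal sets in the first step, followed by ordinary subset constructions, is optimal up to a constant factor in the topmost exponent. We have not determined that constant. Together with the NP-completeness of the existential fragment~\cite{GHW19}, Theorem~\ref{thm:buchi} settles the complexity of every level of the alternation hierarchy of Büchi arithmetic.

Our hard sentences have a bounded number of variables, but several in each block. It would be interesting to know how few variables suffice, and in particular whether one per block is enough.

\end{document}
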